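\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbf L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}

\title[Rigidity of random homology]{A short proof of the rigidity of asymptotically Gaussian random homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Random homology, Large deviations, Albanese map, Weighted minimal fibers}
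\subjclass[2020]{58J65, 60F10, 53C20}

\begin{abstract}
Galkin and Mariani bounded the large deviations rate $G$ of the homology of a diffusion on a closed manifold by an explicit quadratic function $Q$, and characterized the equality $G=Q$ through fibrations over flat tori. We give a short proof of this characterization. Its analytic part follows from one explicit current and one test form, and the rest from a divergence identity and It\^o's formula. Neither harmonic maps nor large deviations theorems are needed. Two hypotheses that the original proof uses tacitly are written into the statement, and we show that the statement is false without either of them.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
The study of windings of random curves goes back at least to Spitzer's theorem on planar Brownian motion \cite{Sp}. On a closed manifold $M$, the windings per unit time of a diffusion $(X_t)_{t\le T}$ form a random class $h_T\in H_1(M;\R)$, see Manabe \cite{Ma}. Large deviations for stochastic line integrals \cite{Ku,KKT} give $\mathbb P(h_T\simeq h)\simeq e^{-TG(h)}$ for a rate function $G$, whose geometry was investigated by Galkin and Mariani \cite{GM}. Recently Verjovsky and Vila-Freyer \cite{VV} showed that the same rate governs the cycles obtained by closing up the paths.

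\subsubsection*{Results and motivations}
The rate $G$ lies below an explicit quadratic function $Q$. The main theorem of Galkin and Mariani, \cite[Theorem~3.4]{GM}, describes the case $G=Q$ in two ways: $M$ fibers over a flat torus with weighted minimal fibers, and $X$ projects to a Brownian motion with constant drift on that torus.

Their proof is the only one we know. It identifies $Q$ by an inf-sup computation in a weighted Hodge decomposition, and then derives Euler--Lagrange equations in both the density and the current. The fibration comes from a weighted version of the Eells--Sampson theory of harmonic maps \cite{ES} and from Hermann's theorem \cite{He}. The way back to $G=Q$ passes through the large deviations principle for the empirical measure and current.

We show that these tools can be dispensed with. Let $m$ be the invariant measure and $r$ the non-reversible part of the drift. Each $h$ corresponds to an $m$-harmonic form $\eta$, and
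\[
G(h)=Q(h)\quad\Longleftrightarrow\quad F\coloneqq r\cdot\eta+\tfrac12|\eta|^2\ \text{ is constant on }M .
\]
If $F$ is constant, the test form $\eta$ in the definition of the rate gives $G(h)\ge Q(h)$. If it is not, we keep the current $(r+\eta)m$ fixed and move a little mass to where $F$ is large, which brings the cost below $Q(h)$. This settles the question one class $h$ at a time, slightly more than is needed. What is left is to recognize that the geometric and the stochastic descriptions both say that all the functions $|\eta|$ and $r\cdot\eta$ are constant.

The statement in \cite{GM} needs two corrections. The bundle projection has to be a Riemannian submersion. Moreover, in the stochastic description one has to assume either that the flat metric is the one that defines $Q$, or that the drift is homologically reversible. The original proof uses the Riemannian submersion and this choice of metric without stating them, and Section~\ref{ss:comparison} gives counterexamples to the literal statement. Everything that the theorem in \cite{GM} deduces from $G=Q$ is proved here as printed.

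Several ingredients are borrowed. The function $F$, the perturbation of the density and the weighted Albanese map are in \cite[Lemma~6.1 and Section~4.4]{GM}, where the current $(r+\eta)m$ is the outcome of an optimization; the use of It\^o's formula is also theirs. Bounding a rate by freezing the density at $m$ is familiar from thermodynamic uncertainty relations \cite{GHPE,NT}. In the unweighted case, the link between harmonic forms of constant length and minimal fibrations is \cite[Proposition~5]{NV}, and the link between minimal fibers and projected Brownian motions is classical, see \cite{ELL}. Trivializing a submersion by flows is Ehresmann's argument. We prove the special cases that we need.

\subsubsection*{Plan of the paper}
Section~\ref{s:preliminaries} contains the definitions and Section~\ref{s:main} the statements. Two lemmas on maps into flat tori are proved in Section~\ref{s:tools}. The criterion for $G(h)=Q(h)$ is proved in Section~\ref{s:proofquad}, and the theorem in Section~\ref{s:proofag}.

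\section{Preliminaries}
\label{s:preliminaries}

\subsection{Notation}
Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold with first Betti number $b_1$. We identify vector fields and $1$-forms by means of $g$, and write $\omega\cdot\omega'$ for the pointwise scalar product. The pairing of $H_1(M;\R)$ with $H^1(M;\R)$ is $\langle h,c\rangle$, and $\mu(f)=\int f\,d\mu$.

Given a smooth vector field $b$, let $X$ be the diffusion with generator $Lf=\frac12\Delta f+b\cdot df$. Its invariant probability is $m=e^{-V}\vol$, with $V$ smooth. Set
\begin{equation}
\label{e:notation}
\begin{gathered}
r\coloneqq b+\tfrac12\nabla V,\qquad \dv_m\omega\coloneqq\dv\omega-\nabla V\cdot\omega,\\
\LL\omega\coloneqq\tfrac12\dv\omega+b\cdot\omega=\tfrac12\dv_m\omega+r\cdot\omega .
\end{gathered}
\end{equation}
Then $\LL\,df=Lf$ and $m(f\dv_m\omega)=-m(df\cdot\omega)$. In particular $m(r\cdot df)=m(Lf)=0$.

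A closed form is \emph{$m$-harmonic} if its $\dv_m$ vanishes, that is, if it is orthogonal to exact forms in $L^2(m)$. Every class $c\in H^1(M;\R)$ contains exactly one such form $\eta_c$, obtained from any representative $\xi$ by solving the Poisson equation $\dv_m(\xi+df)=0$. Note that $\LL\eta_c=r\cdot\eta_c$. Define a scalar product on $H^1(M;\R)$ and a class $\bar h\in H_1(M;\R)$ by
\[
(c,c')\coloneqq m(\eta_c\cdot\eta_{c'}),\qquad \langle\bar h,c\rangle\coloneqq m(r\cdot\eta_c).
\]
The dual scalar product on $H_1(M;\R)$ is also written $(\cdot,\cdot)$. By orthogonality,
\begin{equation}
\label{e:pyth}
m(|\eta_c+df|^2)=(c,c)+m(|df|^2).
\end{equation}

\subsection{Rate function for random homologies}
A \emph{current} $j$ is a continuous linear functional on smooth $1$-forms. It is \emph{closed} if it vanishes on exact forms, and then its restriction to closed forms is a class $[j]\in H_1(M;\R)$. Let $\HH$ be the set of pairs $(\mu,j)$ such that $j$ is a closed current and $\mu=\varrho\,m$ is a probability with $\sqrt\varrho\in W^{1,2}$.

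\begin{definition}
For $(\mu,j)\in\HH$ and $h\in H_1(M;\R)$, set
\begin{align}
I(\mu,j)&\coloneqq\sup_{\omega}\Big\{j(\omega)-\mu\big(\LL\omega+\tfrac12|\omega|^2\big)\Big\},\label{e:I}\\
G(h)&\coloneqq\inf\big\{I(\mu,j):(\mu,j)\in\HH,\ [j]=h\big\},\notag\\
Q(h)&\coloneqq\tfrac12(h-\bar h,h-\bar h),\notag
\end{align}
where the supremum runs over smooth $1$-forms.
\end{definition}

Formula \eqref{e:I} is the functional $\frac12\|j-j_\mu\|_\mu^2$ of \cite[Definition~2.1]{GM}, where $j_\mu(\omega)=\mu(\LL\omega)$, with the dual norm written out. The probabilistic meaning of $G$ plays no role in our proofs.

\section{Main result}
\label{s:main}

\subsection{The quadratic bound and its equality case}
Every $h\in H_1(M;\R)$ can be written as $h=\bar h+(c,\cdot)$ for a unique $c\in H^1(M;\R)$, and then $Q(h)=\frac12(c,c)$.

\begin{proposition}
\label{p:bound}
Let $h=\bar h+(c,\cdot)$. Then $G(h)\le Q(h)$, with equality if and only if the function $F_c\coloneqq r\cdot\eta_c+\frac12|\eta_c|^2$ is constant.
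\end{proposition}

\subsection{Asymptotically Gaussian homologies}
We keep the terminology of \cite{GM}.

\begin{definition}
The generator $L$ has \emph{asymptotically Gaussian homology} if $G=Q$. The drift $b$ is \emph{homologically reversible} if $r\cdot\eta_c$ is constant for each $c$. A submanifold is \emph{$m$-minimal} if $\mathbf H+(\nabla V)^\perp=0$ on it. Here $\perp$ denotes the normal component, and $\mathbf H=\sum_i(\nabla_{e_i}e_i)^\perp$ is the mean curvature vector, $(e_i)$ being a local orthonormal tangent frame.
\end{definition}

A \emph{flat torus} $\T^{b_1}$ is the quotient of Euclidean $\R^{b_1}$ by an arbitrary lattice, so that $H_1(\T^{b_1};\R)=\R^{b_1}$. The components $\phi^k$ of a smooth map $\phi\colon M\to\T^{b_1}$ are defined locally up to constants, and their differentials $d\phi^k$ are closed forms on all of $M$.

\begin{theorem}
\label{t:main}
The following conditions are equivalent.
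\begin{enumerate}[label=\textup{(\arabic*)},start=0]
\item For every $m$-harmonic form $\eta$, the functions $|\eta|$ and $r\cdot\eta$ are constant.
\item $L$ has asymptotically Gaussian homology.
\item There is a Riemannian submersion $\phi$ of $M$ onto a flat torus $\T^{b_1}$ which is a locally trivial fiber bundle with $m$-minimal fibers, and $b$ is homologically reversible.
\item There are a smooth map $\phi$ from $M$ to a flat torus $\T^{b_1}$ and $\tilde h\in\R^{b_1}$ such that, for every starting point of $X$, the process $Y=\phi(X)$ solves
\begin{equation}
\label{e:sde}
dY_t=\tilde h\,dt+dW_t
\end{equation}
with $W$ a standard Brownian motion, and at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi_*\colon H_1(M;\R)\to\R^{b_1}$ is an isometry, that is, the classes of the $d\phi^k$ are orthonormal;
\item $b$ is homologically reversible.
\end{enumerate}
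\end{enumerate}
For any map as in \textup{(3)}, the forms $d\phi^k$ are $m$-harmonic and both \textup{(i)} and \textup{(ii)} hold.

Even without \textup{(i)} or \textup{(ii)}, equation \eqref{e:sde} implies that $b_1\le\dim M$, and that if $b_1=\dim M$ then $M$ is a flat torus on which $X$ itself solves \eqref{e:sde} with $\tilde h=\bar h$.
\end{theorem}

In (3) it is enough to assume \eqref{e:sde} for a single initial law, see Remark~\ref{r:onelaw}.

\subsection{Comparison with the original statement}
\label{ss:comparison}
In \cite[Theorem~3.4]{GM}, condition (2) does not mention Riemannian submersions, and condition (3) contains neither (i) nor (ii). The proof given there applies to $\phi$ a result on Riemannian submersions in the step (2)$\Rightarrow$(3). In the step (3)$\Rightarrow$(1) it takes the covariance of $W$ to be the one that corresponds to $Q$, which is (i). Neither addition can be omitted.

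\begin{remark}
Let $M$ be a $2$-torus with a non-flat metric, and $b=0$. A diffeomorphism onto a flat torus is a fiber bundle. Its fibers are points, which are $m$-minimal because $V$ is constant. Yet (1) and (3) fail, by the last assertion of Theorem~\ref{t:main}.
\end{remark}

\begin{remark}
Equation \eqref{e:sde} alone does not imply (1) or (2). Take $M=S^1\times S^2$ with the product metric, so that $b_1=1$. Let $\theta$ be the angle on $S^1$, let $z$ be the height on $S^2$, and put $b=\cos\theta\,\nabla z$. The drift is tangent to the spheres, so $\theta(X)$ is a Brownian motion on $S^1$.

The density $p=e^{-V}$ satisfies $\frac12\Delta p=\cos\theta\,\dv(p\nabla z)$. If $p$ did not depend on $\theta$, both sides would vanish. Then $p$ would be constant and $\Delta z=0$, which is false. Hence $\dv_m d\theta=-\partial_\theta V\not\equiv0$. By Theorem~\ref{t:main} applied to $\phi=\theta$, the drift is not homologically reversible, and so (2) and (1) fail. The winding is exactly Gaussian here, but its variance per unit time is $1$, whereas $Q$ corresponds to the variance $([d\theta],[d\theta])$, which is smaller than $1$ by \eqref{e:pyth}.
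\end{remark}

\section{Technical preliminaries}
\label{s:tools}
Let $\phi\colon M\to\T^{b_1}$ be a smooth map to a flat torus, and write $\xi^k\coloneqq d\phi^k$. The differential of $\phi$ maps the orthogonal complement of its kernel isometrically onto $\R^{b_1}$ exactly when its rows are orthonormal. Thus $\phi$ is a Riemannian submersion if and only if
\begin{equation}
\label{e:ortho}
\xi^k\cdot\xi^l=\delta_{kl}\qquad\text{on $M$, for all $k,l$.}
\end{equation}

\subsection{Submersions onto flat tori}

\begin{lemma}
\label{l:geo}
Assume \eqref{e:ortho}. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item the classes of the $\xi^k$ are a basis of $H^1(M;\R)$;
\item $\phi$ is onto and is a locally trivial fiber bundle;
\item all fibers are $m$-minimal if and only if all the $\xi^k$ are $m$-harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\ne v\in\R^{b_1}$ the form $\sum_k v_k\xi^k$ has no zeros. It is therefore not exact, since $df$ vanishes at a maximum of $f$. So the $b_1$ classes are independent.

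(b) The time-one flow $\Phi_v$ of the vector field $\sum_k v_k\xi^k$ satisfies $\phi(\Phi_v(x))=\phi(x)+v$. Hence $\phi$ is onto. For a small ball $B$ around $0$, the map $(v,x)\mapsto\Phi_v(x)$ is a diffeomorphism from $B\times\phi^{-1}(y)$ onto $\phi^{-1}(y+B)$. Its inverse is $x'\mapsto(v,\Phi_{-v}(x'))$ with $v=\phi(x')-y$.

(c) Since $\xi^l$ is locally a gradient, $\nabla_{\xi^l}\xi^l=\frac12\nabla|\xi^l|^2=0$. Complete the $\xi^l$ to a local orthonormal frame by fields $e_i$, which are tangent to the fibers. As $\xi^k$ has constant scalar product with each field of the frame,
\[
\dv\xi^k=-\xi^k\cdot\Big(\sum_l\nabla_{\xi^l}\xi^l+\sum_i\nabla_{e_i}e_i\Big)=-\xi^k\cdot\mathbf H .
\]
Thus $\dv_m\xi^k=-\xi^k\cdot(\mathbf H+(\nabla V)^\perp)$, and the $\xi^k$ span the normal space.
\end{proof}

\subsection{Projected diffusion}

\begin{lemma}
\label{l:ito}
The process $\phi(X)$ solves \eqref{e:sde} for every starting point if and only if \eqref{e:ortho} holds and $\LL\xi^k\equiv\tilde h^k$ for all $k$.
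\end{lemma}

\begin{proof}
Let $\tilde Y$ be a continuous lift of $\phi(X)$ to $\R^{b_1}$, and $W_t\coloneqq\tilde Y_t-\tilde Y_0-t\tilde h$. Locally $L\phi^k=\LL\xi^k$, so It\^o's formula gives continuous martingales $N^k$ with
\[
W^k_t=N^k_t+\int_0^t\big(\LL\xi^k(X_s)-\tilde h^k\big)\,ds,\qquad
[N^k,N^l]_t=\int_0^t(\xi^k\cdot\xi^l)(X_s)\,ds .
\]
Under the stated conditions $W$ is a Brownian motion, by L\'evy's characterization. Conversely, differentiating $\E_xW^k_t=0$ at $t=0$ gives $\LL\xi^k(x)=\tilde h^k$ for all $x$. Then $W=N$, and differentiating $\E_x[W^k_tW^l_t]=\delta_{kl}t$ at $t=0$ gives \eqref{e:ortho}.
\end{proof}

\section{Quadratic bounds}
\label{s:proofquad}

\begin{proof}[Proof of Proposition~\ref{p:bound}]
Write $\eta=\eta_c$, $F=F_c$ and $u=F-m(F)$. The current $j(\omega)\coloneqq m((r+\eta)\cdot\omega)$ is closed, and its class is $\bar h+(c,\cdot)=h$. For small $\eps\ge0$, the function $\varrho=1+\eps u$ is a smooth positive probability density, so $(\varrho m,j)\in\HH$. By \eqref{e:notation} and an integration by parts,
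\[
j(\omega)-m(\varrho\,\LL\omega)=m(A\cdot\omega),\qquad A\coloneqq\eta+\eps\big(\tfrac12du-ur\big).
\]
The supremum in \eqref{e:I} is therefore attained at $\omega=A/\varrho$, and
\begin{align*}
G(h)\le I(\varrho m,j)&=\tfrac12\,m\big(|A|^2/\varrho\big)\\
&=\tfrac12m(|\eta|^2)+\eps\,m\big(\tfrac12\eta\cdot du-uF\big)+O(\eps^2)\\
&=Q(h)-\eps\,m(u^2)+O(\eps^2),
\end{align*}
because $m(\eta\cdot du)=0$ and $m(u)=0$. With $\eps=0$ we get $G(h)\le Q(h)$. If $F$ is not constant, a small $\eps>0$ gives $G(h)<Q(h)$.

If $F$ is constant, then $\LL\eta+\frac12|\eta|^2=F=m(F)=\langle\bar h,c\rangle+\frac12(c,c)$. For any $(\mu,j')\in\HH$ with $[j']=h$, the choice $\omega=\eta$ in \eqref{e:I} gives
\[
I(\mu,j')\ge\langle h,c\rangle-\langle\bar h,c\rangle-\tfrac12(c,c)=\tfrac12(c,c)=Q(h).
\]
Hence $G(h)=Q(h)$.
\end{proof}

\section{Asymptotically Gaussian homology}
\label{s:proofag}

\begin{proof}[Proof of Theorem~\ref{t:main}]
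(0) $\Leftrightarrow$ (1). By Proposition~\ref{p:bound}, $G=Q$ if and only if every $F_c$ is constant. This is (0), since $F_c+F_{-c}=|\eta_c|^2$ and $F_c-F_{-c}=2\,r\cdot\eta_c$.

\smallskip
(0) $\Rightarrow$ (2), (3). Let $\xi^1,\dots,\xi^{b_1}$ be an $L^2(m)$-orthonormal basis of the $m$-harmonic forms. By de Rham's theorem, the vectors of their periods along loops form a lattice $\Gamma\subset\R^{b_1}$. Fix $x_0\in M$. The Albanese map
\[
\phi\colon M\to\R^{b_1}/\Gamma,\qquad\phi(x)\coloneqq\Big(\int_{x_0}^x\xi^k\Big)_k \bmod\Gamma,
\]
has $d\phi^k=\xi^k$. By (0) and polarization each $\xi^k\cdot\xi^l$ is constant, hence equal to its mean $\delta_{kl}$. Again by (0), $b$ is homologically reversible and $\tilde h^k\coloneqq\LL\xi^k=r\cdot\xi^k$ is constant. Now Lemma~\ref{l:geo} gives (2), and Lemma~\ref{l:ito} gives (3).

\smallskip
(2) $\Rightarrow$ (0). The forms $\xi^k=d\phi^k$ satisfy \eqref{e:ortho}. By Lemma~\ref{l:geo}(a),(c) they are a basis of the $m$-harmonic forms, so these all have constant length. The constancy of $r\cdot\eta$ is part of (2).

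\smallskip
(3) $\Rightarrow$ (0). By Lemma~\ref{l:ito}, the forms $\xi^k=d\phi^k$ satisfy \eqref{e:ortho} and $\LL\xi^k=\tilde h^k$. Fix $k$ and write $\xi^k=\eta_c+df$. In case (i), \eqref{e:pyth} reads $1=1+m(|df|^2)$. In case (ii), $Lf=\tilde h^k-r\cdot\eta_c$ is a constant with zero $m$-mean, so $Lf=0$ and $m(|df|^2)=m(L(f^2)-2fLf)=0$. In both cases $df=0$.

By Lemma~\ref{l:geo}(a), the $\xi^k$ are then a basis of the $m$-harmonic forms. They are pointwise orthonormal, and $r\cdot\xi^k=\LL\xi^k=\tilde h^k$. This proves (0), as well as (i) and (ii).

\smallskip
Finally, assume only \eqref{e:sde}. Lemma~\ref{l:ito} gives \eqref{e:ortho}, so $b_1\le\dim M$. If equality holds, $\phi$ is a local isometry and, by Lemma~\ref{l:geo}(b), a finite covering. So $M$ is the quotient of $\R^{b_1}$ by a sublattice of finite index, with $\xi^k=dx^k$. Then $b\cdot dx^k=\LL\xi^k=\tilde h^k$, which means that $b$ is the constant field $\tilde h$. Hence $X$ solves \eqref{e:sde}, $V$ is constant, $r=\tilde h$ and $\bar h=\tilde h$.
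\end{proof}

\begin{remark}
\label{r:onelaw}
Suppose that (3) is assumed for one initial law only, with $W$ a Brownian motion in its own filtration. The quadratic variation of $W$ gives \eqref{e:ortho} along the path, hence on $M$, since the law of $X_1$ has full support. Fix $k$, let $c$ be the class of $\xi^k$, and choose $\omega$ in this class with $\LL\omega$ constant. In case (ii) take $\omega=\eta_c$. In case (i) solve a Poisson equation for $L$, and note that $\xi^k=\eta_c$ by \eqref{e:pyth}.

Up to a bounded term and a deterministic one, $W^k_t$ is a martingale with bracket $\int_0^t|\omega|^2(X_s)\,ds$. Comparing variances as $t\to\infty$, the ergodic theorem gives $m(|\omega|^2)=1=m(|\xi^k|^2)$. One of these two forms is $\eta_c$, so by \eqref{e:pyth} both are. Thus $\LL\xi^k$ is constant, and Lemma~\ref{l:ito} yields (3) for every starting point.
\end{remark}

\end{document}
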